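\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\supp}{supp}

\title{An ideal concentrator made of mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two bundles of light rays in $\R^d$ with the same \'etendue, we build a system of mirrors with three features. (i) It is a bounded countable family of disjoint flat discs. (ii) Almost every line meets only finitely many of the discs. (iii) Almost every ray of the first bundle is reflected exactly four times and leaves as a ray of the second bundle.

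Adding one conical mirror gives an ideal three-dimensional concentrator, that is, a system which attains the sine law bound of nonimaging optics exactly.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{intro}

We will build two optical systems which lose no light. The first one starts from two bundles of light rays which have the same \'etendue (phase space volume) and are otherwise arbitrary. It consists of countably many flat mirrors in a bounded region, and it turns almost every ray of one bundle into a ray of the other in four reflections.

The second system is an ideal concentrator. It takes the light which falls on a disc of radius $a$ in $\R^3$ at angles at most $\theta$ from the normal and delivers all of it, except for a set of rays of measure zero, to a coaxial disc of radius $a\sin\theta$. Conservation of \'etendue shows that no smaller disc would do. This bound is known as the sine law, or the thermodynamic limit of concentration.

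Whether the bound can be attained is the basic existence question of nonimaging optics. In the plane it is attained by the compound parabolic concentrator \cite{W}, but the corresponding surface of revolution turns back some skew rays. Welford and Winston \cite{WW} took up the three-dimensional problem in 1978. They argued that axially symmetric systems cannot be ideal, although the bound can be approached closely. The exactly ideal three-dimensional designs known to us either need a medium with a continuously varying refractive index or, like the hyperboloidal ``trumpet,'' are ideal for a different incoming bundle. See \cite{WMB} for these designs and \cite{FW} for more recent numerical work. We answer the question positively for mirrors in a homogeneous medium, when countably many mirrors are allowed. We do not answer it for finitely many mirrors; see Problem \ref{prob}.

The closest mathematical results are the theorems of Plakhov (see \cite{P}) and of Angel, Burdzy and Sheffield \cite{ABS}, which show that measure preserving reversible reflection laws are weak limits of billiard reflections. Those theorems allow a set of rays of small positive measure to go astray in each system. Plakhov, Tabachnikov and Treschev \cite{PTT} realize transformations exactly, but for parallel beams, whose \'etendue is zero. Our results are exact and apply to bundles of positive \'etendue.

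The proof uses mirrors which act on some rays and are nearly transparent to all others. This technique is due to Burdzy and Kulczycki \cite{BK}, who used it in the plane, in combination with Falconer's theorem on prescribed projections \cite{F}. We need a version which works in every dimension and reflects a fixed fraction of a given set of rays exactly once, and we prove it from scratch. We also borrow Sawyer's digit construction of Besicovitch-type sets \cite{S} and the idea of Valiant and Brebner \cite{VB} of avoiding congestion by routing through random intermediate points.

Here is the setting. Fix $d\geq 2$. Points of $\R^d$ will be written as $x=(x',z)$, where $z\in\R$ is the height, and $\be$ will be the vertical unit vector. Let $S$ be the unit sphere and let $\calL$ be the manifold of directed lines $\ell(t)=w+tv$, where $v\in S$ and $w\in v^\perp$. The \emph{\'etendue} is the measure $d\Lambda=dw\,dv$ on $\calL$. It is invariant under isometries of $\R^d$ and under the reversal of direction $\ell\mapsto-\ell$. If lines are described by their direction $v$ and the point $x$ where they cross a hyperplane with unit normal $\bn$, then
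\begin{align}\label{flux}
d\Lambda=|v\cdot\bn|\,dx\,dv .
\end{align}
A \emph{bundle} is a measurable subset of a compact set of lines with $v\cdot\be>0$.

A \emph{flat mirror} is a closed $(d-1)$-dimensional disc which reflects on both sides. A \emph{light ray} is a polygonal path with finitely many vertices which meets the mirrors only at its vertices. At each vertex it hits a single mirror transversally, at an interior point, and obeys the law of specular reflection. The ray \emph{arrives} along the line of its first leg and \emph{escapes} along the line of its last leg.

Our first theorem says that \'etendue is the only obstruction to moving light without loss.

\begin{theorem}\label{transfer}(Lossless transfer)
Suppose that bundles $X$ and $Y$ are partitioned into finitely or countably many measurable sets $X_k$ and $Y_k$, and $\Lambda(X_k)=\Lambda(Y_k)$ for all $k$. For every sufficiently large $H$, the slab $\{0<z<H\}$ contains a bounded countable family of disjoint flat mirrors such that the following hold.
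\begin{enumerate}[(i)]
\item Every compact subset of the slab, and $\Lambda$-almost every line, meets only finitely many mirrors.
\item For every $k$ and $\Lambda$-almost every $\ell\in X_k$, the light ray arriving along $\ell$ is reflected exactly four times and escapes along a line $T\ell\in Y_k+H\be$.
\item Up to null sets, $T$ is a measure preserving bijection of $X_k$ onto $Y_k+H\be$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Let $\Phi:X\to Y$ be any measure preserving bijection. Choose sets $Y_k$ of small diameter and let $X_k=\Phi^{-1}(Y_k)$. We see that mirrors can realize $\Phi$, followed by a translation, with an arbitrarily small uniform error and with no stray light.

(ii) The theorem fails for finite families. Suppose that $X$ is open and $Y$ is compact and nowhere dense. In a finite family, all lines close to a transferred line are reflected by the same mirrors. Hence $Y$ would contain almost all of a nonempty open set, which is impossible.
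\end{remark}

The second theorem concerns concentration. Let $\omega$ be the volume of the unit ball in $\R^{d-1}$. By \eqref{flux}, the upward lines through a horizontal disc of radius $b$ have \'etendue $\omega^2b^{d-1}$.

\begin{theorem}\label{ideal}(Ideal concentrator)
Let $X$ be a bundle with $\Lambda(X)=\omega^2b^{d-1}$, where $b>0$. There exist a family of flat mirrors satisfying Theorem \ref{transfer} (i) and a reflecting truncated cone above it, whose upper opening $D$ is a horizontal disc of radius $b$ centered on the vertical axis, such that the following hold.
\begin{enumerate}[(i)]
\item The system is bounded, and almost every ray of $X$ reaches $D$ after four reflections in flat mirrors and finitely many reflections in the cone.
\item Almost every upward line through $D$ is the escape line of one of these rays.
\end{enumerate}
\end{theorem}

The lines which cross the disc $\{|x'|\leq a,\ z=0\}$ at angles at most $\theta<\pi/2$ from $\be$ form a bundle of \'etendue $\omega^2(a\sin\theta)^{d-1}$. For this bundle $b=a\sin\theta$, as promised.

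\begin{problem}\label{prob}
Can the sine law bound be attained in $\R^3$ with finitely many compact smooth mirrors?
\end{problem}

We proceed from small parts to the whole system. Section \ref{clouds} produces measures which are spread evenly when seen from two given directions and are almost invisible from the other directions. In Section \ref{select} we scatter small mirrors according to these measures. Section \ref{peri} combines such groups of mirrors into periscopes, which deliver a fixed fraction of any small amount of stray light and hardly disturb the remaining light. We repeat this correction infinitely many times in Section \ref{all} to obtain Theorem \ref{transfer}. The cone is added in Section \ref{cone}.

\section{Clouds}\label{clouds}

The \emph{shadow} $\Sh(E)$ of a set $E\subset\R^d$ is the set of lines which meet $E$. For $\Omega\subset S$, let $\Sh_\Omega(E)$ consist of the lines in $\Sh(E)$ with directions in $\Omega$. If $E$ is compact and $E_r$ is its closed $r$-neighborhood then $\Sh(E_r)$ decreases to $\Sh(E)$ as $r\downarrow0$. Hence,
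\begin{align}\label{cont}
\lim_{r\downarrow0}\Lambda(\Sh(E_r)\setminus\Sh(E))=0 .
\end{align}
Let $\Pi_v\mu$ be the image of a measure $\mu$ under the orthogonal projection on $v^\perp$. We write $\|\Pi_v\mu\|$ for the $L^2$ norm of its density, and we make it infinite if there is no density. Let $S(v,\delta)=\{u\in S:|u-v|\leq\delta\}$.

In this section we fix $v_1,v_2\in S$ and $\delta\in(0,1)$. We let $J=S(v_1,\delta)\cup S(v_2,\delta)$, and we let $V$ be the set of directions whose distance from $\{\pm v_1,\pm v_2\}$ is less than $4\delta$.

\begin{lemma}\label{seed}
Every $u\in S\setminus V$ has an open neighborhood $\Omega\subset S$ with the following property. For every $\kappa>0$ there is a probability measure $\nu$, supported in the ball of radius $\sqrt d$ about $0$, such that
\begin{enumerate}[(i)]
\item $\|\Pi_v\nu\|^2\leq 8/\delta$ for all $v\in J$,
\item $\Lambda(\Sh_\Omega(\supp\nu))<\kappa$.
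\end{enumerate}
\end{lemma}

\begin{proof}
The projections of $v_1$ and $v_2$ on $u^\perp$ have lengths at least $4\delta/\sqrt2$. Normalize them, change the sign of one if necessary so that they form an angle at most $\pi/2$, and let $u'$ be their unit bisector. Then $u'\perp u$ and $|u'\cdot v_i|\geq2\delta$ for $i=1,2$. Hence,
\begin{align}\label{trans}
|u'\cdot v|\geq\delta\qquad\text{for } v\in J.
\end{align}
In this proof we use orthonormal coordinates $(x_1,x_2,y)\in\R\times\R\times\R^{d-2}$ whose first two axes are $u$ and $u'$. Let $\tau=\delta/4$ and $\Omega=\{v\in S:|v\cdot u'|<\tau|v\cdot u|\}$.

Take an integer $m\geq2$ and let $\lambda_k=\tau(2k/m-1)$ for $1\leq k\leq m$. Choose independently and uniformly digits $\xi_1,\dots,\xi_m\in\{0,\dots,m-2\}$, a number $t\in[0,1/2]$ and a point $y\in[0,1]^{d-2}$. Let $\nu$ be the distribution of $(x_1,x_2,y)$, where
\begin{align*}
x_1=\sum_{k=1}^m\xi_km^{-k}+tm^{-m},\qquad x_2=\sum_{k=1}^m\lambda_k\xi_km^{-k}.
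\end{align*}
All coordinates lie in $[-1,1]$.

(i) Let $v\in J$ and $\alpha=(v\cdot u)/(v\cdot u')$, so that $|\alpha|\leq1/\delta$. We have
\begin{align*}
x_1-\alpha x_2=\sum_{k=1}^m\beta_k\xi_km^{-k}+tm^{-m},\qquad \beta_k=1-\alpha\lambda_k,
\end{align*}
with $\beta_k\geq3/4$ and $|\beta_{k+1}-\beta_k|\leq1/(2m)$. Let $t_k=m^k\big(\sum_{i>k}\beta_i\xi_im^{-i}+tm^{-m}\big)$. We claim that $0\leq t_k<\beta_k$. This is true for $k=m$, and it passes from $k+1$ to $k$ because
\begin{align*}
t_k=\frac{\beta_{k+1}\xi_{k+1}+t_{k+1}}m<\beta_{k+1}-\frac{\beta_{k+1}}m\leq\beta_k+\frac1{2m}-\frac3{4m}.
\end{align*}
For a fixed string of digits, $x_1-\alpha x_2$ is uniform on an interval of length $m^{-m}/2$. The claim, applied at the first place where two strings differ, shows that these $(m-1)^m$ intervals are disjoint. So $x_1-\alpha x_2$ has a density bounded by $2(m/(m-1))^m\leq8$.

Project along $v$ on the hyperplane $\{x_2=0\}$. The first coordinate of the image is $x_1-\alpha x_2$ and, given $x_1$ and $x_2$, the remaining coordinates are uniform on a unit cube. Thus the image of $\nu$ has a density bounded by $8$. The orthogonal projection from this hyperplane to $v^\perp$ has Jacobian at least $\delta$, by \eqref{trans}. Hence the probability measure $\Pi_v\nu$ has a density bounded by $8/\delta$, and (i) follows.

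(ii) Let $v\in\Omega$ and $s=(v\cdot u')/(v\cdot u)$. Since $|s|<\tau$, we can find $k$ with $|\lambda_k-s|\leq2\tau/m$. Write
\begin{align*}
x_2-sx_1=\sum_{i=1}^m(\lambda_i-s)\xi_im^{-i}-stm^{-m}.
\end{align*}
The sum of the terms with $i<k$ takes at most $m^{k-1}$ values. The $k$-th term is at most $2\tau m^{-k}$ in absolute value, and so is the sum of all later terms. Therefore, the values of $x_2-sx_1$ on $\supp\nu$ form a set of measure at most $8\tau/m$. This linear function is the inner product with a vector in $v^\perp$ of length at least 1. It follows that the projection of $\supp\nu$ on $v^\perp$ has volume at most $(2\sqrt d)^{d-2}\,8\tau/m$. We integrate over $v\in\Omega$ and take $m$ large.
\end{proof}

The bound in part (i) does not depend on $\kappa$. This allows us to hide a measure from one set $\Omega$ after another at almost no cost. Fix a finite measure $\sigma$ on $J$ and define the energy
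\begin{align*}
\calE(\mu)=\int_J\|\Pi_v\mu\|^2\,d\sigma(v).
\end{align*}

\begin{lemma}\label{cloud}
Let $\mu_0$ be a nonzero finite measure with compact support and finite energy, and let $\eps>0$. There is a measure $\mu$ with the same total mass, supported in the open $\eps$-neighborhood of $\supp\mu_0$, such that
\begin{align*}
\calE(\mu)<\calE(\mu_0)+\eps,\qquad\Lambda(\Sh_{S\setminus V}(\supp\mu))<\eps .
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\mu_0$ is a probability measure. Cover the compact set $S\setminus V$ by neighborhoods $\Omega_1,\dots,\Omega_p$ from Lemma \ref{seed}. Suppose that a probability measure $\mu$ satisfies the conditions on the support and the energy, and that
\begin{align}\label{hidden}
\Lambda(\Sh_{\Omega_i}(\supp\mu))<\eps/p
\end{align}
for all $i<j$. For $j=1$ we can take $\mu=\mu_0$. It suffices to find a measure $\mu'$ which has all these properties and also satisfies \eqref{hidden} for $i=j$.

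By \eqref{cont}, there is $r>0$ such that the closed $r\sqrt d$-neighborhood of $\supp\mu$ lies in the open $\eps$-neighborhood of $\supp\mu_0$ and still satisfies the bounds \eqref{hidden} for $i<j$. Choose an integer $n$ so large that
\begin{align}\label{margin}
\calE(\mu)+\frac{8\sigma(J)}{\delta nr^{d-1}}<\calE(\mu_0)+\eps .
\end{align}
Then take $\nu$ from Lemma \ref{seed} for $\Omega_j$, with $\kappa$ so small that $nr^{d-1}\kappa<\eps/p$. Let $\nu_r$ be the image of $\nu$ under $x\mapsto rx$. Let $\mu'$ be the average of $n$ translates of $\nu_r$, by independent random vectors with distribution $\mu$.

Almost surely, $\mu'$ satisfies the condition on the support and \eqref{hidden} for all $i\leq j$. For $v\in J$ we expand the square, separate the diagonal terms and use Young's inequality to get
\begin{align*}
\mathbb E\|\Pi_v\mu'\|^2\leq\frac1n\|\Pi_v\nu_r\|^2+\|\Pi_v\mu*\Pi_v\nu_r\|^2\leq\frac8{\delta nr^{d-1}}+\|\Pi_v\mu\|^2 .
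\end{align*}
In view of \eqref{margin}, some realization of $\mu'$ has energy less than $\calE(\mu_0)+\eps$.
\end{proof}

\section{Selective mirrors}\label{select}

Until the end of Section \ref{all}, all mirrors are flat. For the time being they may intersect; we will separate them at the end of Section \ref{peri}. The shadow of a family of mirrors is the shadow of its union.

\begin{definition}
A finite indexed family $F$ of mirrors \emph{simply reflects} a line $\ell$ if $\ell$ meets exactly one mirror of $F$, transversally and at an interior point, and the reflection $T_F\ell$ of $\ell$ in this mirror meets no other mirror of $F$.
\end{definition}

The map $T_F$ is injective and it is given by finitely many isometries, so it preserves $\Lambda$.

Fix a hyperplane $P$ with unit normal $\bn$. Let $R$ be the reflection in $P$, acting on lines and on directions. For a set $C$ of lines, we write $\pm C=C\cup(-C)$ and $C^*=\pm C\cup\pm RC$. We call $C$ \emph{oblique} if the sets of directions of $C$, $-C$, $RC$ and $-RC$ are pairwise disjoint. The lines of an oblique set cross $P$ transversally, so we can treat them as points of $P\times S$.

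\begin{lemma}\label{box}
Let $B\subset P$ be a closed disc, $\delta\in(0,1)$, $Q=B\times S(v,\delta)$ and $\wh Q=B\times S(v,4\delta)$. Suppose that $\wh Q$ is oblique. For every $\eps>0$ there is a finite family $F$ of mirrors in $B_\eps$ such that
\begin{enumerate}[(i)]
\item $F$ simply reflects a subset of $Q$ of measure at least $\Lambda(Q)/12-\eps$,
\item $\Lambda(\Sh(F)\setminus\wh Q^*)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Section \ref{clouds} with $v_1=v$, $v_2=Rv$ and $d\sigma(u)=|u\cdot\bn|^2du$. Let $\mu_0$ be the surface measure on $B$ and let $|B|$ be its mass. Since $\|\Pi_u\mu_0\|^2=|B|/|u\cdot\bn|$, formula \eqref{flux} gives $\calE(\mu_0)=2\Lambda(Q)$. Choose $r\in(0,\eps)$ such that
\begin{align}\label{nearB}
\Lambda(\Sh(B_r)\setminus\Sh(B))<\eps/2 .
\end{align}
Lemma \ref{cloud} gives a measure $\mu$ of mass $|B|$ on $B_{r/2}$ with $\calE(\mu)\leq3\Lambda(Q)$ and $\Lambda(\Sh_{S\setminus V}(\supp\mu))<\eps/2$.

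Let $F$ consist of $n$ mirrors $M_1,\dots,M_n$ parallel to $P$, each of area $|B|/(6n)$, whose centers are independent with distribution $\mu/|B|$. By \eqref{cont}, we can fix $n$ so large that, almost surely, the mirrors lie in $B_r$ and $\Lambda(\Sh_{S\setminus V}(F))<\eps/2$. A line which meets $B$ and has its direction in $V$ belongs to $\wh Q^*$. So (ii) follows from \eqref{nearB}.

We now count the simply reflected lines with directions in $S(v,\delta)$. Apart from a null set, a line of this kind through $M_i$ can fail only if it or its reflection meets some $M_j$ with $j\ne i$. The reflected line passes through $M_i$ and has its direction in $S(Rv,\delta)$, and reflection preserves $\Lambda$. The two caps forming $J$ are disjoint. Hence the simply reflected lines have measure at least
\begin{align}\label{count}
\sum_i\Lambda(\Sh_{S(v,\delta)}(M_i))-\sum_{i\ne j}\Lambda(\Sh_J(M_i)\cap\Sh_J(M_j)).
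\end{align}
The first sum equals $\Lambda(Q)/6$. Let $\chi_u$ be the indicator function of the projection on $u^\perp$ of one mirror, moved so that its center is $0$. Its integral is $|B||u\cdot\bn|/(6n)$. For $i\neq j$, the expected volume of the intersection of the projections of $M_i$ and $M_j$ is
\begin{align*}
\frac{\|\chi_u*\Pi_u\mu\|^2}{|B|^2}\leq\frac{|u\cdot\bn|^2\,\|\Pi_u\mu\|^2}{36n^2}.
\end{align*}
So the second sum in \eqref{count} has expectation at most $\calE(\mu)/36\leq\Lambda(Q)/12$, and \eqref{count} is at least $\Lambda(Q)/12$ for some choice of the centers. By \eqref{nearB}, the counted lines which do not belong to $Q$ have measure less than $\eps/2$.
\end{proof}

Let $c_1=4^{-d}/25$.

\begin{proposition}\label{selective}
Let $C$ be a compact oblique set of lines, all of which cross $P$ inside an open set $U\subset\R^d$. For every $\eps>0$ there exist a finite family $F$ of mirrors in $U$ and a measurable set $C'\subset C$ such that
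\begin{enumerate}[(i)]
\item $\Lambda(C')\geq c_1\Lambda(C)$, the family $F$ simply reflects all lines in $C'$, and $T_FC'\subset RC$,
\item $\Lambda(\Sh(F)\setminus C^*)<\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\Lambda(C)>0$ and that $\eps$ is small compared with $\Lambda(C)$. Choose an open oblique set $O\supset C$ of lines crossing $P$ inside $U$, with $\Lambda(O\setminus C)<\eps/5$. For the boxes in Lemma \ref{box} with a fixed center and with $B$ of radius $\delta$, the ratio $\Lambda(Q)/\Lambda(\wh Q)$ tends to $4^{1-d}$ as $\delta\to0$. So the Vitali covering theorem gives disjoint boxes $\wh Q_1,\dots,\wh Q_p\subset O$ with
\begin{align*}
\sum_i\Lambda(Q_i)\geq4^{-d}\sum_i\Lambda(\wh Q_i)\geq4^{-d}\Lambda(C)/2 .
\end{align*}
Apply Lemma \ref{box} to each box, with a very small $\eps_1$ in place of $\eps$. We obtain families $F_i$ in $U$ and sets $G_i\subset Q_i$ simply reflected by $F_i$. Let $F$ be the union of the families $F_i$. Then $\Lambda(\Sh(F)\setminus C^*)\leq4\eps/5+p\eps_1$, which gives (ii).

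The lines in $T_{F_i}G_i$ meet $F_i$ and their directions are among those of $R\wh Q_i$. So they belong to $R\wh Q_i$, apart from a set of measure at most $\eps_1$. The sets $\wh Q_i^*$ are pairwise disjoint because $O$ is oblique. Thus, for $j\ne i$, the lines in $\wh Q_i^*$ which meet $F_j$ have measure at most $\eps_1$. After removing a set of measure at most $2p\eps_1$ from $G_i$, we may therefore assume that the whole family $F$ simply reflects $G_i$ into $R\wh Q_i$.

Let $C'$ be the set of all $\ell\in\bigcup_iG_i$ with $\ell\in C$ and $T_F\ell\in RC$. These two conditions remove measure at most $2\Lambda(O\setminus C)$. Hence,
\begin{align*}
\Lambda(C')\geq4^{-d}\Lambda(C)/24-3p^2\eps_1-2\eps/5\geq c_1\Lambda(C),
\end{align*}
if $\eps$ and then $\eps_1$ are small enough.
\end{proof}

\section{The periscopes}\label{peri}

In this section $X=\bigcup X_k$ and $Y=\bigcup Y_k$ are partitioned bundles, and $K$ is a constant such that
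\begin{align}\label{core}
\text{every line in $X\cup Y$ stays in } Z=\{|x'|<K\} \text{ at all heights } 0\leq z\leq1 .
\end{align}
Fix $a,h>0$ with $a+h\leq1/4$. We define two horizontal layers and a vertical shaft outside $Z$,
\begin{align*}
L&=\{a<z<a+h\},\qquad L'=\{1-a-h<z<1-a\},\\
W&=\{K+a<x_1<K+a+h,\ \ 0<x_i<h\text{ for }2\leq i\leq d-1\}.
\end{align*}
The mirrors will lie in the four disjoint open convex sets
\begin{align*}
U_1=L\cap Z,\qquad U_2=L\cap W,\qquad U_3=L'\cap W,\qquad U_4=L'\cap Z .
\end{align*}
In words, a ray will be caught in the lower layer, sent sideways to the shaft, lifted to the upper layer, sent back to $Z$ and released.

Suppose that $A_k\subset X_k$ and $B_k\subset Y_k$ are measurable and $\Lambda(A_k)=\Lambda(B_k)=\eta_k$. Let $A=\bigcup A_k$, $B=\bigcup B_k$ and $\eta=\sum\eta_k$. In the application, $A$ will be the light which has not been delivered yet and $B$ will be the part of the target which is still dark. Let $N=d(2d+1)$.

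\begin{proposition}\label{layer}
There are constants $c\in(0,1/2)$, depending only on $d$, and $c_2>0$, depending only on $d$ and $K$, with the following property. If $\eta\leq c_2h^N$ then there exist a finite family $F$ of disjoint mirrors in $U_1\cup\dots\cup U_4$ and a measurable set $G\subset A$ with $\Lambda(G)\geq2c\eta$ such that the following hold.
\begin{enumerate}[(i)]
\item A ray arriving along a line in $G\cap A_k$ is reflected exactly four times, successively in $U_1,\dots,U_4$, and escapes along a line in $B_k$.
\item $\Lambda((X\setminus A)\cap\Sh(F\cap L))+\Lambda((Y\setminus B)\cap\Sh(F\cap L'))\leq c\eta$.
\item $\Lambda(\Sh(F))\leq11\eta$.
\end{enumerate}
\end{proposition}

If $\eta=0$ we take $F$ and $G$ empty, so we assume from now on that $\eta>0$.

\subsection{Random routes}

A \emph{route} consists of lines $\ell_0\in A_k$ and $\ell_4\in B_k$, with the same $k$, and points $p_1\in\ell_0\cap L$, $p_2\in U_2$, $p_3\in U_3$ and $p_4\in\ell_4\cap L'$. For $i=1,2,3$, let $\ell_i$ be the line directed from $p_i$ to $p_{i+1}$. We define a measure $\pi$ on routes, of total mass $\eta$. The pair $(\ell_0,\ell_4)$ is distributed according to
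\begin{align*}
\sum_{k:\,\eta_k>0}\eta_k^{-1}\,\Lambda|_{A_k}\otimes\Lambda|_{B_k},
\end{align*}
and, given this pair, the four points are independent and uniform in their respective sets. The marginals of $\ell_0$ and $\ell_4$ are $\Lambda|_A$ and $\Lambda|_B$.

\begin{lemma}\label{routes}
If $c_2$ is small enough then there is a measure $\pi'\leq\pi$ of mass at least $\eta/2$ under which the marginal of each of $\ell_0,\dots,\ell_4$ is bounded by $\Lambda$.
\end{lemma}

\begin{proof}
Constants $c_3,c_4,\dots$ will depend only on $d$ and $K$. Polar coordinates centered at $x$ give, for $\varphi\geq0$,
\begin{align}\label{BP}
\iint\varphi(x,y)\,dx\,dy=\int_\calL\iint_{s<t}\varphi(\ell(s),\ell(t))\,(t-s)^{d-1}\,ds\,dt\,d\Lambda(\ell).
\end{align}
The height of $p_1$ is uniform in $(a,a+h)$ and independent of $\ell_0$. So \eqref{flux} shows that the marginal of $p_1$ has a density $f$ with $f\leq c_3/h$ and $\int f=\eta$. The point $p_2$ is independent of $p_1$ and has density $h^{-d}$ on the cube $U_2$. By \eqref{BP}, the marginal of $\ell_1$ has a density $\rho_1$ with respect to $\Lambda$, and $\rho_1(\ell)\leq c_4h^{-d}\int_\ell f$. Another application of \eqref{BP} gives
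\begin{align*}
\int\rho_1^2\,d\Lambda\leq2c_4^2h^{-2d}\iint\frac{f(x)f(y)}{|x-y|^{d-1}}\,dx\,dy .
\end{align*}
We split the inner integral at $|x-y|=\eta^{1/d}$ and obtain $\int f(y)|x-y|^{1-d}dy\leq c_5\eta^{1/d}/h$ for all $x$. Hence,
\begin{align*}
\pi(\rho_1(\ell_1)>1)\leq\int\rho_1^2\,d\Lambda\leq c_6h^{-2d-1}\eta^{1+1/d}\leq c_6c_2^{1/d}\eta\leq\eta/4,
\end{align*}
if $c_2$ is small. The same bound holds for the density $\rho_3$ of the marginal of $\ell_3$. By \eqref{BP}, the density of the marginal of $\ell_2$ is at most $c_7\eta h^{-2d}\leq c_7c_2\leq1$. We let $\pi'$ be the restriction of $\pi$ to the routes with $\rho_1(\ell_1)\leq1$ and $\rho_3(\ell_3)\leq1$.
\end{proof}

\subsection{Channels}

We will now replace random routes with routes which are governed by fixed hyperplanes and never share a line.

\begin{definition}
A \emph{channel} consists of hyperplanes $P_1,\dots,P_4$, with reflections $R_1,\dots,R_4$, and compact sets of lines $C_0,\dots,C_4$ of positive measure, such that the following hold.
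\begin{enumerate}[(a)]
\item $C_i=R_iC_{i-1}$ for $1\leq i\leq 4$, and $C_0\subset A_k$ and $C_4\subset B_k$ for some $k$.
\item For $1\leq i\leq4$, the set $C_{i-1}$ is oblique with respect to $P_i$ and its lines cross $P_i$ inside $U_i$.
\item For $1\leq i\leq3$, every line in $C_i$ passes through $U_i$ before it passes through $U_{i+1}$.
\item The sets $\pm C_0,\dots,\pm C_4$ are pairwise disjoint.
\end{enumerate}
The \emph{size} of the channel is $\Lambda(C_0)$. Two channels are \emph{disjoint} if their sets $\bigcup_i\pm C_i$ are disjoint.
\end{definition}

\begin{lemma}\label{channels}
There is a finite family of pairwise disjoint channels of total size at least $\eta/200$.
\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint channels. It is countable because the sizes are positive. It is enough to show that its total size $s$ is at least $\eta/100$. Suppose otherwise, and let $\calN$ be the union of the sets $\pm C_i$ of all channels in the family. Then $\Lambda(\calN)\leq10s$. By Lemma \ref{routes}, the routes with at least one line in $\calN$ have $\pi'$-measure at most $50s<\eta/2$. So a set of routes of positive $\pi'$-measure avoids $\calN$.

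For almost every route, the five lines are distinct as undirected lines. Indeed, $\ell_1,\ell_2$ and $\ell_3$ meet $U_2\cup U_3$, while $\ell_0$ and $\ell_4$ do not, by \eqref{core}. Moreover, almost everywhere we have $\ell_0\ne\pm\ell_4$, $p_3\notin\ell_1$ and $p_2\notin\ell_3$. Since the marginals are absolutely continuous, the Lebesgue density theorem lets us choose such a route for which $\ell_0$ is a density point of $A_k\setminus\calN$, the line $\ell_4$ is a density point of $B_k\setminus\calN$, and $\ell_1,\ell_2,\ell_3$ are density points of $\calL\setminus\calN$.

Let $v_i$ be the direction of $\ell_i$. The lines $\ell_{i-1}$ and $\ell_i$ are distinct and meet at $p_i$, so $v_i\ne\pm v_{i-1}$. Let $P_i$ be the hyperplane through $p_i$ orthogonal to $v_i-v_{i-1}$. Then $R_i\ell_{i-1}=\ell_i$. The maps $R_i$ are diffeomorphisms of $\calL$, so they preserve density points. Hence $\ell_0$ is a density point of the set of those $\ell\in A_k\setminus\calN$ for which $R_i\cdots R_1\ell\notin\calN$ for $1\leq i\leq4$ and $R_4\cdots R_1\ell\in B_k$.

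Let $C_0$ be a compact subset of this set, of positive measure, in a small neighborhood of $\ell_0$. Define $C_1,\dots,C_4$ by (a). If the neighborhood is small enough then (b), (c) and (d) hold by continuity. The new channel avoids $\calN$, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
Take the channels from Lemma \ref{channels} and a small $\eps>0$. In each channel we install four groups of mirrors $F_1,\dots,F_4$, one after another. Let $E_0=C_0$. Given a compact set $E_{i-1}\subset C_{i-1}$, apply Proposition \ref{selective} to $E_{i-1}$, $P_i$ and $U_i$. This gives a family $F_i$ in $U_i$ and a set $E'_{i-1}\subset E_{i-1}$. Let $E_i$ be a compact subset of $T_{F_i}E'_{i-1}\subset C_i$ with $\Lambda(E_i)\geq(c_1/2)\Lambda(E_{i-1})$. We have
\begin{align}\label{own}
\Lambda\big(\Sh(F_i)\setminus(\pm C_{i-1}\cup\pm C_i)\big)<\eps .
\end{align}
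Let $F$ be the union of all groups of all channels.

Every line $m_4\in E_4$ is the end of a unique chain of lines $m_0,\dots,m_4$ with $m_i\in E_i$ and $m_i=T_{F_i}m_{i-1}$. The maps $m_0\mapsto m_i$ are injective and preserve $\Lambda$. The initial lines of the chains of all channels have total measure at least $(c_1/2)^4\eta/200$.

Discard a chain if one of its lines $m_i$ meets a group other than the groups $F_i$ and $F_{i+1}$ of its own channel. (For $m_0$ only $F_1$ is allowed, and for $m_4$ only $F_4$.) All the sets $\pm C_i$ of all channels are pairwise disjoint. So \eqref{own} shows that the discarded measure is at most $\eps$ times a constant which depends only on the number of channels. Let $G$ be the set of initial lines of the remaining chains. If $\eps$ is small enough then
\begin{align}\label{gain}
\Lambda(G)>2c\eta,\qquad\text{where } c=(c_1/2)^4/800 .
\end{align}
In a remaining chain, each of the lines $m_0$ and $m_4$ meets exactly one mirror of $F$. For $1\leq i\leq3$, the line $m_i$ meets exactly two, first one in $U_i$ and then one in $U_{i+1}$, by (c). Hence the chain is the sequence of legs of a light ray, and (i) holds.

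The mirrors in $L$ are those of the groups $F_1$ and $F_2$. No line of $X\setminus A$ belongs to $\pm C_0$, because $C_0\subset A$ and the lines in $-C_0$ point downward. No line of $X$ belongs to $\pm C_1\cup\pm C_2$, by \eqref{core}. So \eqref{own} shows that the first term in (ii) tends to $0$ with $\eps$. The second term is handled in the same way, using $F_3$ and $F_4$. The union of all sets $\pm C_i$ has measure at most $10\eta$, so \eqref{own} also gives (iii) for small $\eps$.

It remains to make the mirrors disjoint. For a mirror $M$ of $F$, let $M^\circ$ be the set of its interior points which lie on no other mirror. This set is relatively open, and it contains all points where rays from $G$ hit $M$. Replace $M$ with finitely many disjoint closed discs in $M^\circ$ whose interiors cover all of $M^\circ$ except for a set of very small area. Remove from $G$ the rays which have lost a reflection point. By \eqref{flux}, their measure can be made so small that \eqref{gain} still holds. The shadows can only decrease.
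\end{proof}

\section{Collecting the stray light}\label{all}

\begin{proof}[Proof of Theorem \ref{transfer}]
Replace $Y$ with $Y+H\be$ and then scale the space by the factor $1/H$. We keep the names $X,Y,X_k,Y_k$ for the resulting sets. The slab becomes $\{0<z<1\}$. The slopes of lines in a bundle are bounded, so \eqref{core} holds with a constant $K$ which does not depend on $H\geq1$. The \'etendue of $X$ has been multiplied by $H^{1-d}$.

Let $c$ and $c_2$ be as in Proposition \ref{layer}. Let
\begin{align*}
q=(1-c)^{1/N},\qquad a_j=q^j/4,\qquad h_j=a_j-a_{j+1}=h_0q^j,
\end{align*}
and take $H$ so large that $\Lambda(X)\leq c_2h_0^N$. Let $L_j$, $L'_j$ and $W_j$ be the layers and the shaft of Section \ref{peri} for $a=a_{j+1}$ and $h=h_j$. The layers are pairwise disjoint and approach the two faces of the slab. The shafts are pairwise disjoint and do not meet $Z$.

We will add a finite family $F^j$ of mirrors in $(L_j\cup L'_j)\cap(Z\cup W_j)$ at step $j=0,1,2,\dots$ Before step $j$ we will have a set $G_j\subset X$ of \emph{delivered} lines with the following two properties. First,
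\begin{align}\label{decay}
\Lambda(X\setminus G_j)\leq(1-c)^j\Lambda(X).
\end{align}
Second, in the presence of $F^0,\dots,F^{j-1}$, a ray arriving along $\ell\in G_j\cap X_k$ is reflected four times by a single family $F^i$, as in Proposition \ref{layer} (i), and escapes along a line $T_j\ell\in Y_k$. We start with $G_0=\emptyset$.

The map $T_j$ is injective because light rays are reversible. It is given by finitely many isometries, so it preserves $\Lambda$. Hence the sets
\begin{align*}
A_k=X_k\setminus G_j,\qquad B_k=Y_k\setminus T_jG_j
\end{align*}
have equal measures. By \eqref{decay}, $\eta=\Lambda(X\setminus G_j)\leq c_2h_j^N$. Proposition \ref{layer} gives a family $F^j$ and a set $G\subset X\setminus G_j$.

The new rays do not meet the old mirrors. Indeed, the old mirrors lie in $\{a_j<z<1-a_j\}$ and outside $W_j$. A new ray enters this range of heights only on its third leg, and that leg lies in the convex set $W_j$.

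Next we estimate the damage to the old rays. The three middle legs of an old ray lie in $\{a_j<z<1-a_j\}$, so they miss $F^j$. Its first leg lies below the height $1/2$, on a line in $G_j=X\setminus A$, and can meet only $F^j\cap L_j$. Its last leg lies above the height $1/2$, on a line in $T_jG_j=Y\setminus B$, and can meet only $F^j\cap L'_j$. So the old rays are unchanged except for those which arrive along the lines in
\begin{align*}
\Delta_j=\{\ell\in G_j:\ \ell\in\Sh(F^j\cap L_j)\ \text{ or }\ T_j\ell\in\Sh(F^j\cap L'_j)\}.
\end{align*}
Proposition \ref{layer} (ii) gives $\Lambda(\Delta_j)\leq c\eta$. We let $G_{j+1}=(G_j\setminus\Delta_j)\cup G$. Then
\begin{align*}
\Lambda(X\setminus G_{j+1})\leq\eta+c\eta-2c\eta=(1-c)\eta,
\end{align*}
which completes the induction.

Our system is the union of all families $F^j$. It is bounded, its mirrors are disjoint, and a compact subset of the slab meets only finitely many layers. By Proposition \ref{layer} (iii) and \eqref{decay}, $\sum_j\Lambda(\Sh(F^j))<\infty$. So part (i) of the theorem follows from the Borel--Cantelli lemma.

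The same lemma and \eqref{decay} show that almost every $\ell\in X$ belongs to $G_j$ for all $j\geq j(\ell)$. Since $\Delta_j\cap G_{j+1}=\emptyset$, such a line does not belong to $\Delta_j$ for any $j\geq j(\ell)$. Hence the ray which it follows before step $j(\ell)$ meets no mirror added from that step on, and so it is a light ray for the whole system. This proves (ii). The map $T$ is injective by reversibility and is given by countably many isometries, so it preserves $\Lambda$. Since $\Lambda(X_k)=\Lambda(Y_k)<\infty$, we obtain (iii).
\end{proof}

\section{Ideal concentrator}\label{cone}

The upward lines through a disc do not form a bundle, because some of them are nearly horizontal. A cone removes this difficulty without any loss.

\begin{proof}[Proof of Theorem \ref{ideal}]
Consider the circular cone with vertex $0$, axis $-\be$ and half-angle $\pi/6$. Let $\Gamma$ be the part of its surface between the heights $-4b$ and $-\sqrt3\,b$. The upper opening $D$ of $\Gamma$ is a disc of radius $b$, and $|x|\leq2b$ on $D$. On the lower opening we have $|x|\geq4b$.

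We trace light backward. Start a ray with unit speed from an interior point of $D$ in a downward direction. Let $x$ and $v$ be its position and velocity. A reflection in $\Gamma$ adds to $v$ a positive multiple of the inner normal. This normal has a negative vertical component, so the downward speed of the ray never decreases. The normal is also orthogonal to $x$. Hence $x\cdot v$ is continuous and grows at unit rate, and $r^2=|x|^2-(x\cdot v)^2$ is constant, with $0\leq r\leq2b$.

There are only finitely many reflections. If $r=0$ there are none. If $r>0$, the point $x/|x|$ follows a billiard path in a spherical cap, and by symmetry all complete chords of this path have the same positive length. The speed of $x/|x|$ is $r/|x|^2$, so the length of the path is at most $\int_{\R}r(r^2+t^2)^{-1}dt=\pi$.

It follows that the ray reaches the lower opening. At that moment $x\cdot v>0$, because $|x|^2$ is a convex function of time which has increased. The sine of the angle between $x$ and $v$ is $r/|x|\leq1/2$, so this angle is at most $\pi/6$. The angle between $x$ and $-\be$ is also at most $\pi/6$. Thus $v$ is within $\pi/3$ of $-\be$.

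Translate $\Gamma$ vertically so that its lower opening lies in $\{z=0\}$. Reverse all the rays considered above and let $Y$ be the set of lines along which they enter this opening. We have shown that $Y$ is a bundle. Reflection in a smooth hypersurface preserves $\Lambda$ (see \cite{T}), and light rays are reversible. So the passage through $\Gamma$ is, up to null sets, a measure preserving bijection from $Y$ onto the set of all upward lines through $D$. In particular,
\begin{align*}
\Lambda(Y)=\omega^2b^{d-1}=\Lambda(X).
\end{align*}
Apply Theorem \ref{transfer} to $X$ and $Y$, with the trivial partitions, and raise $\Gamma$ by $H$. The flat mirrors lie below the height $H$ and carry $X$ onto $Y+H\be$. The cone lies in $\{z\geq H\}$ and carries $Y+H\be$ onto the set of upward lines through its upper opening. Both parts of the theorem follow.
\end{proof}

\end{document}
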